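\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\centerline{\Large\bf Convergence and realisation of the peeling series}
\vskip 0.2cm
\centerline{\Large\bf in the Penrose limit}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 0.4cm
\noindent
The peeling of curvature and matter in the Penrose limit is studied to
all orders, for the Einstein--Maxwell equations with cosmological
constant in any dimension $D\ge4$. In a null gauge the possible
expansions are parametrised by explicit free data. An expansion
converges if and only if its data do. This holds along null geodesics of
any length, through conjugate points, and for wave profiles which are
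merely smooth. On a segment without conjugate points every formal vacuum
expansion, convergent or not, belongs to a smooth vacuum space-time.
For a test scalar field the corresponding statement is shown to fail
beyond a conjugate point.

\section{Introduction}

Magnifying a space-time around a null geodesic produces a plane wave
\cite{penrose}, and gauge fields can be carried along in this limit
\cite{guven}. The magnification is governed by a parameter $\Omega$.
Corrections to the plane wave, which are used in string theory and in
the study of wave propagation, are organised in powers of $\Omega$.

Kunze \cite{kunze} found that in four dimensions the Weyl and Maxwell
scalars peel,
\begin{equation}
\Psi_i={\cal O}(\Omega^{4-i}),\qquad \phi_i={\cal O}(\Omega^{2-i}),
\label{peel}
\end{equation}
and obtained the analogous orders for the energy-momentum tensor.
Blau, Frank and Weiss \cite{bfw} extended the peeling of the Weyl tensor
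to all dimensions. They used null Fermi coordinates, which persist
through conjugate points, and computed the metric to order $\Omega^2$.
Chawla, Fransen and Keeler \cite{cfk} used the polynomial form of the
higher coefficients to treat test fields order by order. Holland and
Sparling \cite{hs} gave an intrinsic description of the underlying
weighted expansion. These results start from a given space-time and
describe terms of an asymptotic series. They do not decide which series
occur, or when a series can be summed.

Both questions will be addressed here. The leading orders (\ref{peel})
are replaced by convergent series under a necessary and sufficient
condition on free data. In the setting of \cite{penrose,kunze}, a
segment without conjugate points, a complete converse is also proved in
vacuum: peeling and the formal field equations are the only restrictions
on the infinite series.

Convergence does not follow from the analytic theory of the
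characteristic initial value problem (see \cite{cn} and references
therein). The profile of a plane wave need not be analytic, and a null
hypersurface containing the geodesic cannot stay regular past a pair of
conjugate points. Instead, the null hypersurfaces will be taken
transverse to the geodesic. The coordinates are of the type used in
\cite{mi}, the splitting of the equations is that of the world-tube
problem \cite{tw}, and the estimates are a form of the method of
majorants, related to the abstract Cauchy--Kovalevskaya theorem
\cite{nir}. They become global along the geodesic because a boost makes
any plane wave small, while the constants in the estimates do not depend
on the length of the segment.

The results are stated in section 2. Section 3 contains the proof of
convergence. Divergent series and the role of conjugate points are
treated in section 4, and section 5 concludes.

\section{The Weyl tensor and the matter field to all orders}

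Let $D=d+2\ge4$ and let the signature be $(-,+,\dots,+)$. With $F=dA$
and $\lambda\in\mathbb R$, the field equations are $E_{\mu\nu}=0$,
$M^\nu=0$, where
\begin{equation}
E_{\mu\nu}=R_{\mu\nu}-\lambda g_{\mu\nu}-2F_{\mu\alpha}F_\nu{}^\alpha
+\tfrac1d\,g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\qquad
M^\nu=\nabla_\mu F^{\mu\nu}.
\label{eq}
\end{equation}
Vacuum will mean $A=0$, with any $\lambda$. Coordinates $(u,v,x^a)$,
$a=1,\dots,d$, are chosen so that the null geodesic is
$\gamma(u)=(u,0,0)$, with $u$ in an open interval $I\ni0$. They carry
the weights $w_u=0$, $w_a=1$, $w_v=2$. With
$\delta_\Omega(u,v,x)=(u,\Omega^2v,\Omega x)$, the fields
\[
g_\Omega=\Omega^{-2}\delta_\Omega^*g,\qquad
A_\Omega=\Omega^{-1}\delta_\Omega^*A
\]
solve the field equations with $\lambda$ replaced by $\Omega^2\lambda$.
In null Fermi coordinates \cite{bfw}, and in a gauge in which $A$
vanishes on $\gamma$, they extend smoothly to $\Omega=0$. The limit is
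\begin{equation}
g^{(0)}=2\,du\,dv+P_{ab}(u)x^ax^b\,du^2+dx^adx^a,\qquad
A^{(0)}=-e_a(u)x^a\,du,
\label{pw}
\end{equation}
where $\tr P=-2e_ae_a$. Taylor expansion in $\Omega$ gives
\begin{equation}
g_\Omega\sim\sum_{n\ge0}\Omega^ng^{(n)},\qquad
A_\Omega\sim\sum_{n\ge0}\Omega^nA^{(n)}.
\label{ser}
\end{equation}
Here $g^{(n)}_{\mu\nu}$ and $A^{(n)}_\mu$ are polynomials in $(v,x)$,
homogeneous of weight $n+2-w_\mu-w_\nu$ and $n+1-w_\mu$ respectively,
with coefficients smooth in $u$. Thus (\ref{ser}) is the Taylor series
along $\gamma$, ordered by weight. Any series of this form with leading
term (\ref{pw}) will be called a {\it formal solution} if it satisfies
the rescaled field equations at every order.

The {\it null gauge} is
\begin{equation}
g=2\,du\,dv+H\,du^2+2W_a\,du\,dx^a+h_{ab}\,dx^adx^b,\qquad
A=B\,du+b_a\,dx^a.
\label{ng}
\end{equation}
It can always be reached, as follows. Keep the coordinates $(u,x)$ on
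$v=0$. Let $\ell$ be the null normal of the surfaces $u={\rm const}$,
$v=0$, with $g(\ell,\pa_u)=1$. Redefine $v$ as the affine parameter of
the geodesics with initial velocity $\ell$, keeping $(u,x)$ constant on
them. Then $g_{vv}=0$ and $\pa_vg_{v\mu}=0$, so that
$g_{v\mu}=\delta^u_\mu$. Finally, subtract $d\int_0^vA_v\,dv$ from $A$.
This construction commutes with the rescaling and is the identity for
(\ref{pw}), so it preserves the form (\ref{ser}) and its leading term.
By Borel's lemma it also applies to formal series. It requires no
assumption on conjugate points.

Write $h=\exp k$ and $\tau=\tr k$, and let $\hat k$ be the trace-free
part of $k$. It describes the conformal class of $h$. Put
\[
z=(k,b),\qquad q=(k,b,W,B,H)=\sum_n\Omega^nq_n .
\]
At order $n$ the weights are $n$ for $z$, $n+1$ for $W$ and $B$, and
$n+2$ for $H$. The {\it free data} are the coefficients of order $n\ge1$
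of
\begin{itemize}
\item[(D1)] $\hat k$ and $b$ on $v=0$ and on $u=0$, agreeing on the
intersection;
\item[(D2)] $H$, $\pa_vH$, $W$ and $B$ on $v=0$;
\item[(D3)] $\tau$, $\pa_u\tau$, $\pa_v\tau$, $\pa_vW$ and $\pa_vB$ on
$u=v=0$.
\end{itemize}
They are arbitrary polynomials of the appropriate weights, depending
smoothly on $u$ where applicable.

A series $\sum\Omega^nf_n$ of this kind will be called {\it convergent}
if, for each compact $J\subset I$, there are constants $R$ and $C_j$
such that all coefficients of $\pa_u^jf_n$ are bounded on $J$ by
$C_jR^n$ for all $j,n$. The growth of $C_j$ is unrestricted. The sum at
$\Omega=1$ is then smooth near $\gamma(I)$ and analytic in $(v,x)$.

\begin{theorem}\label{T1}
Fix $\lambda$ and any smooth plane wave {\rm(\ref{pw})} on $I$.
\begin{itemize}
\item[\rm(a)] Every set of free data belongs to exactly one formal
solution in null gauge with this leading term. Its order $n$ depends
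only on the data of order at most $n$.
\item[\rm(b)] The formal solution is convergent if and only if its free
data are convergent. In that case its sum is a smooth Einstein--Maxwell
field on a neighbourhood of all of $\gamma(I)$.
\end{itemize}
\end{theorem}

The interval may be infinite, may contain any number of conjugate
points, and may end at a singularity of $P$. The last case includes the
Penrose limits of Kasner metrics considered in \cite{kunze}.

To express the result in terms of curvature, use the null frame
\[
\pa_u-W^a\pa_a-\tfrac12(H-W_aW^a)\pa_v,\qquad \pa_v,\qquad
(e^{-k/2})_{ac}\,\pa_c ,
\]
with $W^a=h^{ac}W_c$, and give its vectors the weights $0,2,1$. This
frame is compatible with the rescaling. Hence a frame component whose
indices have total weight $w$ acquires the factor $\Omega^{w-2}$ for the
Weyl tensor, $\Omega^{w-1}$ for $F$ and $\Omega^w$ for the
energy-momentum tensor, and is evaluated at $(u,\Omega^2v,\Omega x)$.
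These are the powers found in \cite{kunze,bfw}. Analyticity in $(v,x)$
and Cauchy's estimates now give the following.

\begin{corollary}
For convergent free data each of these components is its peeling power
of $\Omega$ times a convergent power series. In particular, for $D=4$,
\[
\Psi_i(\Omega)=\sum_{n\ge4-i}\Omega^n\Psi_i^{(n)},\qquad
\phi_i(\Omega)=\sum_{n\ge2-i}\Omega^n\phi_i^{(n)} .
\]
On each compact set of $(u,v,x)$, and for small $\Omega$, the remainder
after order $N$ is at most $C(R\Omega)^{N+1}$, with $C$ and $R$
independent of $N$.
\end{corollary}

The data (D2) only label the gauge. Displace the hypersurface $v=0$ by
$\Omega^n(f\pa_u+p\pa_v+Y_a\pa_a)$, where $f,Y,p$ are polynomials in $x$
of degrees $n,n+1,n+2$ depending on $u$, and rebuild the null gauge. At
order $n$ this adds the Lie derivative of (\ref{pw}) along
$f\pa_u+(p-v\pa_uf)\pa_v+(Y_a-v\pa_af)\pa_a$. With $H_0=P_{ab}x^ax^b$,
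the changes on $v=0$ are
\begin{align*}
\delta H&=2\pa_up+2H_0\pa_uf+f\pa_uH_0+Y_a\pa_aH_0,\\
\delta W_a&=\pa_uY_a+\pa_ap+H_0\pa_af,\qquad
\delta\pa_vH=-2\pa_u^2f-\pa_af\,\pa_aH_0 .
\end{align*}
Prescribing them is a linear system of ordinary differential equations,
and $B$ on $v=0$ is changed at will by a gauge transformation. Thus (D2)
can be set to zero order by order, leaving finitely many gauge
parameters at each order. The functions of $u$ which remain are those in
(D1). In four-dimensional vacuum there are $2(n+1)$ of them at order $n$.

For divergent series there are two complementary statements.

\begin{theorem}\label{T2}
Let $J\subset I$ be a compact interval such that $\gamma(J)$ contains no
pair of conjugate points. Then every formal vacuum solution is, over
$J$, the expansion of a smooth vacuum metric defined near $\gamma(J)$.
\end{theorem}

\begin{theorem}\label{T3}
Consider the plane wave {\rm(\ref{pw})} with $d=2$ and
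$P_{ab}=-\delta_{ab}$, whose conjugate points along $\gamma$ are a
distance $\pi$ apart. Every formal series $f=\sum_lc_l(x^1+ix^2)^l$
with constant $c_l$ solves the scalar wave equation. If $J$ is compact
and longer than $\pi$, then $f$ is the Taylor series along $\gamma(J)$
of a smooth solution defined near $\gamma(J)$ if and only if $f$ has a
positive radius of convergence.
\end{theorem}

\section{Convergence of the expansion}

The proof of Theorem \ref{T1} uses the reduced system
\begin{equation}
\begin{array}{ll}
E_{ab}=E_{va}=E_{uv}=M^a=M^u=0&\mbox{everywhere},\\
E_{vv}=0&\mbox{on }u=0,\\
E_{ua}=E_{uu}=M^v=0&\mbox{on }v=0.
\end{array}
\label{red}
\end{equation}

\begin{lemma}\label{L1}
A series with leading term {\rm(\ref{pw})} which satisfies
{\rm(\ref{red})} is a formal solution.
\end{lemma}

\begin{proof}
The identities
\[
\nabla_\nu M^\nu=0,\qquad
\nabla^\mu(E_{\mu\nu}-\tfrac12g_{\mu\nu}E^\alpha{}_\alpha)
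=-2F_{\nu\alpha}M^\alpha
\]
hold for any fields. Suppose that $E$ and $M$ vanish below order $n$.
Their coefficients of order $n$ then satisfy these identities on the
background (\ref{pw}). The first gives $\pa_vM^v=0$, so $M^v=0$. The
$v$-component of the second is
\[
\pa_uE_{vv}=\tfrac12H_0\,\pa_vE_{vv}.
\]
This is a linear ordinary differential equation in the
finite-dimensional space of polynomials of weight $n-4$, so $E_{vv}=0$.
The other components become $\pa_vE_{ua}=0$ and
$\pa_vE_{uu}+\pa_aE_{ua}=0$. Hence $E_{ua}=E_{uu}=0$.
\end{proof}

The reduced system has the form
\begin{equation}
Lq+{\cal N}(q)+\Omega^2\lambda\,{\cal G}(q)=0 .
\label{sys}
\end{equation}
Here $L$ is the linearisation about flat space, which is listed in the
appendix, and ${\cal G}$ is entire. The term ${\cal N}$ is a finite sum
of terms $a(q)\,\pa q\,\pa q$ and $\tilde a(q)\,\pa^2q$, with $a$ and
$\tilde a$ entire and $\tilde a(0)=0$. Let $y=(v,x)$, and let a bar on
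the right denote restriction to $v=0$. It is shown in the appendix that
the only derivatives which occur are
\begin{equation}
\pa_yq,\quad\pa_y^2q,\quad\pa_uz,\quad\pa_y\pa_uz,\qquad
\pa_uq|,\quad\pa_y\pa_uq|,\quad\pa_u^2\tau| ,
\label{adm}
\end{equation}
the last three appearing only in the equations on $v=0$. The norms will
be chosen to control exactly these derivatives.

For a polynomial $p=\sum p_\alpha y^\alpha$ put
\[
\|p\|=\sum_\alpha|p_\alpha|\,\frac{\alpha!}{|\alpha|!}.
\]
For tuples the norms of the entries are added. The multinomial
coefficient of $\alpha+\alpha'$ is at least the product of those of
$\alpha$ and $\alpha'$, so $\|pp'\|\le\|p\|\,\|p'\|$. Restriction to
$v=0$ does not increase the norm. With $\pa_v^{-1}=\int_0^vdv$, monomials
satisfy
\[
\|\pa_{y^i}y^\alpha\|\le|\alpha|\,\|y^\alpha\|,\qquad
\|\pa_v^{-1}y^\alpha\|=\frac{\|y^\alpha\|}{|\alpha|+1}.
\]
The degree of a monomial lies between half its weight and its weight.
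So, for $n\ge1$ and $p$ of weight between $n-4$ and $n+2$,
\begin{equation}
\|\pa_{y^i}p\|\le3n\|p\|,\qquad\|\pa_v^{-1}p\|\le\frac4n\|p\| .
\label{dv}
\end{equation}
Thus an integration in $v$ compensates for a derivative in any of the
directions $y$.

To include smooth dependence on $u$, take positive numbers $\theta_j$
with $\theta_0=1$ whose ratios $\theta_{j+1}/\theta_j$ are
non-increasing and at most $1$. Then
$\theta_{i+j}\le\theta_i\theta_j$. Given any sequence $C_j$, they can be
chosen so that $\sum\theta_jC_j<\infty$. For a compact interval
$J\ni0$, a constant $K\ge1$ and a coefficient $f$ of order $n$, define
\[
[f]_n=\sum_{j\ge0}\frac{\theta_j}{j!\,K^j(n+1)^j}\,
\sup_{u\in J}e^{-Kn|u|}\|\pa_u^jf(u)\| .
\]
The Leibniz rule gives $[ff']_{n+m}\le[f]_n[f']_m$. Moreover,
\begin{equation}
\Big[\int_0^uf\,du\Big]_n\le\frac2{Kn}[f]_n\qquad(n\ge1).
\label{du}
\end{equation}
Indeed, the term $j=0$ is bounded by integrating the exponential, and
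the other terms are bounded by shifting $j$. Finally, put
\[
|q_n|_n=(n+1)^2[q_n]_n+(n+1)[\pa_uz_n]_n+(n+1)[\pa_uq_n|\,]_n
+[\pa_u\pa_vq_n|\,]_n+[\pa_u^2\tau_n|\,]_n .
\]
Every derivative (\ref{adm}) of $q_n$ has $[\,\cdot\,]_n$ at most
$C|q_n|_n$. Here and in the rest of this section $C$ depends only on
$d$.

\begin{lemma}\label{L2}
There is $K=K(d)$ with the following property. For $n\ge1$ and any
source $S$ of order $n$ with $[S]_n<\infty$, the system $Lq=S$ has a
unique solution of order $n$ with zero free data, and
\[
|q|_n\le C[S]_n .
\]
The constant is independent of $n$, $J$ and $\theta$.
\end{lemma}

\begin{proof}
The index $n$ is omitted, and the components of $S$ are labelled like
the equations (\ref{lin}).

(i) On $v=0$ the $uu$-equation reads $\pa_u^2\tau|=-2S_{uu}$, and
$z|=(\tau|\,\delta_{ab}/d,\,0)$. The $ua$-equation and the
$M^v$-equation then give $\pa_u\pa_vW|$ and $\pa_u\pa_vB|$. Integration
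from $u=0$, with (\ref{dv}) and (\ref{du}), yields
\[
n^2[z|\,]+n[\pa_uz|\,]+[\pa_u^2\tau|\,]+n[\pa_v(W,B)|\,]
+[\pa_u\pa_v(W,B)|\,]\le C[S].
\]

(ii) On $u=0$ the $vv$-equation gives $\tau=-2\pa_v^{-2}S_{vv}$. This
determines $z(0)$, and $n^2\|z(0)\|\le C[S]$.

(iii) The $va$-equation and the $M^u$-equation are integrated once in
$v$, starting from the values found in (i). The result is
\[
\pa_v(W,B)=Q_1z+s_1,\qquad n[s_1]\le C[S],
\]
where $Q_1$ is a first order operator in $x$ with constant coefficients.

(iv) Insert this into the $ab$-equation and the $M^a$-equation and
integrate in $v$, again starting from (i). This gives
\[
\pa_uz=\pa_v^{-1}Q_2z+s,\qquad n[s]\le C[S],
\]
where $Q_2$ is a second order operator in $x$ with constant
coefficients. It is a linear ordinary differential equation on
polynomials of weight $n$, with initial value given by (ii). Its
solution restricts on $v=0$ to the one found in (i), because
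$\pa_v^{-1}$ produces polynomials which vanish there. By (\ref{dv}) the
norm of $\pa_v^{-1}Q_2$ is at most $C_0n$, where $C_0\ge1$ depends only
on $d$. Choose $K=4C_0$. By (\ref{du}) the operator
$\int_0^u\pa_v^{-1}Q_2\,du$ has norm at most $\frac12$. Hence
\[
n^2[z]+n[\pa_uz]\le C[S].
\]

(v) Integrating (iii) in $v$ gives $n^2[(W,B)]\le C[S]$. The
$uv$-equation gives
\[
H=\pa_v^{-2}(2S_{uv}-\pa_v\pa_cW_c+\pa_u\pa_v\tau),
\]
so $n^2[H]\le C[S]$.

All the equations are now satisfied, each step was forced, and every
term in $|q|$ has been estimated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For series put $|q|=\sum_n|q_n|_n$ and $[S]=\sum_n[S_n]_n$. The latter
is a Banach algebra norm. The form of (\ref{sys}) and the list
(\ref{adm}) therefore imply $[Lq]\le C|q|$ and
\begin{equation}
[{\cal N}(q)-{\cal N}(q')]\le C\varepsilon\,|q-q'|
\qquad\mbox{if }|q|,|q'|\le3\varepsilon\le1 .
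\label{lip}
\end{equation}
On the same ball ${\cal G}$ is bounded and Lipschitz. Fix
$\varepsilon=\varepsilon(d)$ so small that the product of $C\varepsilon$
with the constant of Lemma \ref{L2} is at most $\frac14$.

Suppose first that the data converge, and fix a compact $J\ni0$. Extend
the data to a convergent series $\chi$ of orders $n\ge1$ as follows. For
$\hat k$ and $b$, add the data on the two hypersurfaces and subtract
their common value. For $W$, $B$ and $H$ use the expression linear in
$v$ with the given data, and for $\tau$ the expression linear in $u$ and
$v$. Choose $\theta$ so that $|q_0|_0<\infty$ and
$\sum_j\theta_j(C_j+C_{j+1}+C_{j+2})<\infty$, where $C_j$ are the
constants in the convergence of $\chi$.

Two rescalings make the problem small. The first is the boost
$u'=\beta u$, $v'=v/\beta$, with $\beta\ge1$. It preserves the null
gauge and the notions of free data and convergence. It replaces $P(u)$
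and $e(u)$ by $\beta^{-2}P(u'/\beta)$ and $\beta^{-1}e(u'/\beta)$. So
$|q_0|_0\le\varepsilon$ for large $\beta$. The interval becomes
$\beta J$, which affects none of the constants above. The second is the
substitution $\Omega\to r\Omega$. It fixes $q_0$ and multiplies $\chi_n$
by $r^n$ and $\lambda$ by $r^2$. For small $r$ it makes
$|\chi|+|\lambda|$ as small as desired.

Write $q=q_0+\chi+\psi$, where $\psi$ has orders $n\ge1$ and zero free
data. Since $Lq_0+{\cal N}(q_0)=0$, equation (\ref{sys}) becomes
\[
\psi=-L^{-1}\big(L\chi+{\cal N}(q_0+\chi+\psi)-{\cal N}(q_0)
+\Omega^2\lambda\,{\cal G}(q_0+\chi+\psi)\big),
\]
with $L^{-1}$ given by Lemma \ref{L2}. By (\ref{lip}), for small $r$ the
right-hand side is a contraction of the ball $|\psi|\le\varepsilon$. Its
fixed point has finite norm. Undoing the rescalings, and using
$\alpha!/|\alpha|!\ge(d+1)^{-|\alpha|}$, the coefficients of
$\pa_u^jq_n$ are bounded on $J$ by $C_j'(n+1)^jR^n$, with $R$
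independent of $j$. Replacing $R$ by $2R$ absorbs the factor $(n+1)^j$.
So $q$ is convergent over $J$, and by Lemma \ref{L1} it is a formal
solution.

For uniqueness, suppose that two solutions agree below order $n\ge1$ and
have the same data at order $n$. Their difference $\psi_n$ has zero data
and satisfies
\begin{equation}
L\psi_n+{\cal N}'(q_0)\psi_n=0 .
\label{uni}
\end{equation}
Choose $\theta$ so that $q_0$ and $\psi_n$ have finite norm, and then
boost until $|q_0|_0\le\varepsilon$. Lemma \ref{L2} and (\ref{lip}) give
$|\psi_n|_n\le\frac14|\psi_n|_n$, so $\psi_n=0$.

Consequently the solutions on different intervals $J$ agree, and order
$n$ depends only on the data of order at most $n$. Arbitrary data,
truncated at any finite order, are convergent. The corresponding
solutions therefore define a formal solution for the untruncated data.
This proves (a).

It has been shown that convergent data give a convergent solution. The
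converse is immediate, since the data are restrictions of $q$ and its
first derivatives. For the sum, $E$ and $M$ are analytic in $(v,x)$ and
have zero Taylor series along $\gamma$. Hence they vanish near
$\gamma(I)$. This proves (b).
\end{proof}

\section{Divergent expansions and conjugate points}

The proof of Theorem \ref{T2} uses the following existence theorem. It
is due to Rendall \cite{rendall} near the intersection and to Luk
\cite{luk} along the hypersurfaces. The version needed here, for all
$D\ge4$ and all $\lambda$, is \cite[Theorem 1.1]{cwg}, with the data as
in \cite[section 2]{cc}.

\begin{quote}
Let two hypersurfaces meet transversally in a common boundary, which
need not be compact. On each, prescribe generators with affine
parameters and a smooth family of Riemannian metrics on the
cross-sections which satisfies the vacuum Raychaudhuri equation. On the
intersection let the two metrics agree, and prescribe the (negative)
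inner product of the generators and the torsion one-form. Then these are
the characteristic data of a smooth vacuum metric on a one-sided, future
neighbourhood of the two hypersurfaces.
\end{quote}

The device of solving forwards on one side of a null hypersurface and
backwards on the other is taken from Chru\'sciel and Cong \cite{cc}.

\begin{proof}[Proof of Theorem \ref{T2}]
By Borel's lemma there is a smooth metric $\tilde g$ whose Taylor series
along $\gamma$ is the given formal solution. Absence of conjugate points
on a compact interval is an open condition. So the light cone of a point
of $\gamma$ slightly before $J$ is a smooth null hypersurface $\Sigma$
along a slightly larger segment. After a translation this segment is
$0\le u\le T$, with $J\subset(0,T)$.

Choose coordinates $(u,x)$ on $\Sigma$ such that the generators are the
lines $x={\rm const}$, with affine parameter $u$, and build the null
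gauge with $\Sigma=\{v=0\}$. Then
\begin{equation}
H=\pa_vH=W=0\qquad\mbox{on }v=0.
\label{ros}
\end{equation}
The leading term now has the Rosen form
$2\,du\,dv+h^{(0)}_{ab}(u)dx^adx^b$.

Formal solutions with such a leading term are also determined by their
free data. To see this, make $h^{(0)}=\delta$ at the base point by a
linear change of $x$, which preserves equality of free data. On a short
interval $k_0$ is then uniformly small, and a boost makes all terms of
$|q_0|_0$ containing $u$-derivatives small. The argument following
(\ref{uni}) shows that two solutions with the same data agree on this
interval. At its end they again have the same data, relative to the new
base point. Thus the interval of agreement is open and closed, and they
agree on the whole segment.

Let $\pa_u$ be future directed, so that the future side of $\Sigma$ is
$v\le0$. Take from $\tilde g$ the conformal class of $h$ on $\Sigma$ and
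on $\{u=0,\,v\le0\}$, and the values of $\tau$, $\pa_u\tau$,
$\pa_v\tau$ and $\pa_vW$ on the intersection. The last of these fixes
the torsion. On each hypersurface the Raychaudhuri equation is a second
order ordinary differential equation for $\tau$. Along $\gamma$ it is
solved by the $\tau$ of $\tilde g$. Hence it can be solved on $\Sigma$
for small $x$, up to and slightly beyond $u=T$, and on $u=0$ for small
$(v,x)$.

The existence theorem gives a smooth vacuum metric $g^-$ on the side
$v\le0$. In the null gauge built from $\Sigma$ it satisfies (\ref{ros}).
Its Taylor series along $\gamma$ has the same leading term and free data
as that of $\tilde g$. So the two series coincide.

Next, extend the conformal class which $g^-$ induces on $u=T$ smoothly
to $v\ge0$. Keep the data on $\Sigma$, and take the values at $u=T$,
$v=0$ from $g^-$. Solve the Raychaudhuri equation on $\{u=T,\,v\ge0\}$.
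The time-reversed existence theorem gives a smooth vacuum metric $g^+$
on the side $v\ge0$, which is again put in null gauge.

Along each generator of $\Sigma$ near $\gamma$, the Taylor series of
$g^+$ and $g^-$ have the same leading term and the same free data with
base point $T$. By uniqueness, applied to each of these generators, the
two metrics agree to infinite order on $\Sigma$. They therefore join to
a smooth vacuum metric near $\gamma(J)$. It differs from $\tilde g$ by a
tensor vanishing to infinite order on $\gamma$, and this property is
retained on returning to the original coordinates.
\end{proof}

In particular, divergent free data do occur in smooth vacuum
space-times. The condition in Theorem \ref{T1}(b) is not automatic.

\begin{proof}[Proof of Theorem \ref{T3}]
The wave operator is $2\pa_u\pa_v+|x|^2\pa_v^2+\Delta$, where
$\Delta=\pa_a\pa_a$. Thus $f$ is a formal solution, and it is an actual
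solution if it converges.

Conversely, let $\varphi$ be a smooth solution with Taylor series $f$.
Write $x^1+ix^2=re^{i\vartheta}$, $t=r^2$ and $s=2v$. The angular modes
of $\varphi$ have the form
\[
\varphi_l=\frac1{2\pi}\oint\varphi\,e^{-il\vartheta}d\vartheta
=r^l\psi(u,t,s),\qquad l\ge0,
\]
where $\psi$ is smooth for $t\ge0$ and $\psi(u,0,0)=c_l$. The wave
equation becomes
\begin{equation}
t(\psi_{tt}+\psi_{ss})+(l+1)\psi_t+\psi_{us}=0 .
\label{fs}
\end{equation}
Put $t+is=\varrho e^{i\omega}$, with $|\omega|\le\pi/2$. For any smooth
function $\eta$,
\[
G=\varrho^{-l-1}\eta(u-\omega)
\]
solves (\ref{fs}) for $\varrho>0$. Indeed, the three terms of (\ref{fs})
are $\varrho^{-l-2}$ times
\[
\big((l+1)^2\eta+\eta''\big)\cos\omega,\qquad
(l+1)\big(\eta'\sin\omega-(l+1)\eta\cos\omega\big),\qquad
-(l+1)\eta'\sin\omega-\eta''\cos\omega ,
\]
and these add to zero. (The Fourier modes of $G$ in $u$ are the kernels
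of Folland and Stein \cite{fs} on the Heisenberg group.)

Since $J$ is longer than $\pi$, one can choose $\eta$ with
$\int\eta=1$ and with ${\rm supp}\,\eta+[-\frac\pi2,\frac\pi2]$
contained in the interior of $J$. Then $G$ vanishes near both ends of
$J$. Equation (\ref{fs}) for $\psi$ and $G$ implies
\[
\pa_t\big(t^{l+1}(G\psi_t-\psi G_t)\big)
+\pa_s\big(t^{l+1}(G\psi_s-\psi G_s)+t^lG\psi_u\big)
-\pa_u\big(t^l\psi G_s\big)=0 .
\]
There is no flux through $t=0$ or through the ends of $J$. Hence
\[
X_l=\int_Jdu\int_{-\pi/2}^{\pi/2}d\omega\;\varrho\,
\big(t^{l+1}(G\psi_\varrho-\psi G_\varrho)+t^lG\psi_u\sin\omega\big)
\]
does not depend on $\varrho$. As $\varrho\to0$ the first term tends to
zero, and so does the last, because $\psi_u(u,0,0)=0$. Therefore
\[
X_l=(l+1)\,c_l\int_{-\pi/2}^{\pi/2}\cos^{l+1}\omega\,d\omega .
\]
Since $\cos\omega\ge1-2|\omega|/\pi$, this gives $|X_l|\ge|c_l|$.

Now evaluate $X_l$ at a fixed $\varrho_0$ within the domain of
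$\varphi$. There $r\le\varrho_0^{1/2}$, and
\[
t^l\psi=r^l\varphi_l,\qquad t^l\psi_u=r^l\pa_u\varphi_l,\qquad
t^l\varrho\,\psi_\varrho=r^l\big(\tfrac12r\pa_r+v\pa_v-\tfrac l2\big)\varphi_l .
\]
It follows that
\[
|c_l|\le C\,(l+1)\,\varrho_0^{-l/2}\,\|\varphi\|_{C^1},
\]
with $C$ independent of $l$. So $f$ converges.
\end{proof}

\section{Conclusions}

The peeling laws of the Penrose limit give the first terms of series
whose freedom has been determined here at all orders. For
Einstein--Maxwell fields in null gauge, convergence of the free data is
necessary and sufficient for convergence of the whole expansion. Neither
the length of the geodesic, nor conjugate points, nor lack of
analyticity in the affine parameter affects this criterion. For
convergent data the corrections to the plane wave sum to an exact
solution, and the curvature series have geometrically small remainders.

On segments without conjugate points the vacuum expansions of smooth
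space-times are exactly the formal solutions. Beyond a conjugate point a
new effect can appear: the refocusing of null geodesics can force a
Taylor series to converge, although the formal equations impose no such
condition.

The scope of these results is limited in three ways. Convergence is
established in the null gauge, and is not asserted for Fermi
coordinates. Theorem \ref{T2} is proved in vacuum only, and perfect
fluids are not treated. Finally, Theorem \ref{T3} concerns a test field.
Whether every divergent formal solution of the nonlinear Einstein
equations can be realised beyond conjugate points is left open.

\section*{Appendix: The field equations in the null gauge}

Linearising (\ref{eq}) about flat space, with $\lambda=0$ and in the
gauge (\ref{ng}), gives
\begin{equation}
\begin{aligned}
2E_{vv}&=-\pa_v^2\tau,\\
2E_{va}&=\pa_v(\pa_vW_a+\pa_ck_{ca}-\pa_a\tau),\\
2E_{uv}&=\pa_v^2H+\pa_v\pa_cW_c-\pa_u\pa_v\tau,\\
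2E_{ab}&=-2\pa_u\pa_vk_{ab}-\Delta k_{ab}+2\pa_c\pa_{(a}k_{b)c}
-\pa_a\pa_b\tau+2\pa_v\pa_{(a}W_{b)},\\
2E_{ua}&=-\pa_u(\pa_vW_a-\pa_ck_{ca}+\pa_a\tau)+\pa_a\pa_vH
+\pa_a\pa_cW_c-\Delta W_a,\\
2E_{uu}&=-\pa_u^2\tau+2\pa_u\pa_cW_c-\Delta H,\\
M^u&=-\pa_v(\pa_vB+\pa_cb_c),\\
M^a&=2\pa_u\pa_vb_a-\pa_a\pa_vB+\Delta b_a-\pa_a\pa_cb_c,\\
M^v&=\pa_u\pa_vB+\Delta B-\pa_u\pa_cb_c ,
\end{aligned}
\label{lin}
\end{equation}
where $\Delta=\pa_a\pa_a$. These expressions, restricted as in
(\ref{red}), define $L$. In the full equations the coefficient of
$\Omega^n$ has weight $n-w_\mu-w_\nu$ in $E_{\mu\nu}$ and $n-3+w_\nu$ in
$M^\nu$.

It remains to verify the list (\ref{adm}). For the metric (\ref{ng}) one
has $\sqrt{-\det g}=e^{\tau/2}$ and
\[
g^{uv}=1,\quad g^{uu}=g^{ua}=0,\quad g^{ab}=h^{ab},\quad g^{va}=-W^a,
\quad g^{vv}=W_aW^a-H .
\]
All of these are entire functions of $q$. The Ricci tensor is
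\[
R_{\mu\nu}=\pa_\alpha\Gamma^\alpha_{\mu\nu}-\tfrac12\pa_\mu\pa_\nu\tau
+\tfrac12\Gamma^\alpha_{\mu\nu}\pa_\alpha\tau
-\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}.
\]
Two properties of the Christoffel symbols are needed. First,
$\Gamma^u_{\mu\nu}=-\frac12\pa_vg_{\mu\nu}$. Second, $\pa_uH$ and
$\pa_uW$ occur only in the symbols $\Gamma^\alpha_{uu}$. The only
$u$-derivative in the other symbols is $\pa_uk$.

The symbols $\Gamma^\alpha_{uu}$ do not enter $R_{ab}$, $R_{va}$ or
$R_{vv}$. In $R_{uv}$ they are multiplied by $\Gamma^u_{v\alpha}=0$. For
these four components the term
$\pa_u\Gamma^u_{\mu\nu}=-\frac12\pa_u\pa_vg_{\mu\nu}$ involves only $k$.
Hence they contain only the first four derivatives in (\ref{adm}). The
components $R_{ua}$ and $R_{uu}$ contain in addition $\pa_uq$ and
$\pa_y\pa_uq$. The only second $u$-derivative is $\pa_u^2\tau$, in
$R_{uu}$.

The only $u$-derivative in $F_{\mu\nu}$ is $\pa_ub$. In
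$M^\nu=e^{-\tau/2}\pa_\mu(e^{\tau/2}F^{\mu\nu})$ the terms with $\mu=u$
involve
\[
F^{uu}=0,\qquad F^{ua}=h^{ac}\pa_vb_c,\qquad
F^{uv}=\pa_vB-W^c\pa_vb_c .
\]
So $M^u$, $M^a$ and the matter terms in $E_{\mu\nu}$ contain only the
first four derivatives in (\ref{adm}), while $M^v$ contains in addition
$\pa_uW$ and $\pa_u\pa_vB$. Since $E_{ua}$, $E_{uu}$ and $M^v$ are
imposed only on $v=0$, the list is complete.

\end{document}
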